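\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
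\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Fusion Rules and Pivotal Heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that the fusion rules of a complex fusion category do not determine whether it has a pivotal structure.
For every $r\in\{1,2,\ldots,\infty\}$, we construct two fusion categories with identical fusion rules, one spherical and the other of pivotal height $r$. This answers a question of Shen.
Moreover, their Drinfeld centers have identical fusion rules and identical induction matrices.
In addition, for every $n\ge 1$ we obtain a fusion ring whose categorifications have exactly the heights $0,1,\ldots,n,\infty$.
The categories are glued from three pieces along a Lagrangian algebra, and the two members of a pair differ by a separate Galois twist of each piece.
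\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study how much the Grothendieck ring of a complex fusion category knows about its pivotal structures.
Etingof, Nikshych and Ostrik conjectured that every fusion category is pivotal \cite[Conjecture 2.8]{ENO05}.
Lin and Zheng \cite{LZ26} disproved this with a category of rank $48$, and Lin, Wang and Zheng \cite{LWZ26} found a pivotal fusion category with no spherical structure.
Shen \cite{She26} placed both examples in a hierarchy by means of the \emph{pivotal height} $h(\cC)\in\{0,1,2,\ldots,\infty\}$. The height is $0$ exactly when $\cC$ has a spherical structure, and $\infty$ exactly when $\cC$ has no pivotal structure.

Shen proved that every height occurs, that the height is not a Morita invariant, and that any finite set of heights occurs at a common rank with a common universal grading group.
The height can be computed from the fusion rules of the sphericalization of $\cC$ \cite[Theorem A]{She26}. In some cases the fusion rules of $\cC$ itself suffice: if $\FPdim(\cC)$ is an integer, then $h(\cC)=0$ by \cite[Propositions 8.23 and 8.24]{ENO05}.
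In \cite[Section 10]{She26}, Shen asks whether two fusion categories with identical fusion rules can have different heights. We answer this question as follows.

Firstly, every nonzero height occurs on the fusion ring of a spherical category.

\begin{theorem}\label{thm:pair}
For every $r\in\{1,2,\ldots,\infty\}$, there are fusion categories $\cC_+$ and $\cC_-$ over $\bC$ with identical fusion rules such that $\cC_+$ is pseudo-unitary, hence of height $0$, and $h(\cC_-)=r$.
In particular, a fusion category with no pivotal structure can have the fusion rules of a spherical fusion category.
\end{theorem}

Secondly, the fusion rules of the Drinfeld center do not help. For the pairs in Theorem \ref{thm:pair}, the centers $\cZ(\cC_+)$ and $\cZ(\cC_-)$ have identical fusion rules, and the two forgetful functors induce the same map of Grothendieck rings (Proposition \ref{prop:center}).

Thirdly, one fusion ring can carry many heights. The fusion rules determine the universal grading group, and this group bounds the finite heights \cite[Proposition 3.3]{She26}. So each fusion ring carries only finitely many heights. We show that every finite set of heights is carried by some ring.

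\begin{theorem}\label{thm:all}
For every integer $n\ge 1$, there is a fusion ring $R$ such that the set of pivotal heights of the complex fusion categories with Grothendieck ring $R$ is exactly $\{0,1,\ldots,n,\infty\}$.
\end{theorem}

We now describe the construction. Two of the three pieces contain Ising objects $\sigma$ and $\sigma'$ whose dimensions do not depend on the pivotal structure. The third piece is pointed and contains an invertible object $s$ of order $4$. Gluing imposes the relation
\begin{equation}\label{eq:intro}
\sigma\otimes\sigma'\cong s\oplus s^{-1}.
\end{equation}
A Galois twist of the second piece changes the dimension of $\sigma'$ from $\sqrt2$ to $-\sqrt2$. It also changes the braiding of $\sigma'$, so that the pieces no longer fit together. We repair this by taking the complex conjugate of the pointed piece, and we prove that the fusion rules of the glued category are unchanged. After the twist, \eqref{eq:intro} forces $s$ to have dimension $-1$. The height is then read off from the position of $s$ in a finite group which we are free to choose.

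Obstructing pivotal structures on modules over an \'etale algebra by means of dimensions is due to Lin and Zheng \cite[Proposition 2.1]{LZ26}, and was refined in \cite[Theorem D]{She26}. We claim no novelty for that mechanism, nor for the existence of categories of each height. Our Lagrangian algebra is an instance of Kitaev's sixteen-fold way \cite{Kit06}, and the pointed piece comes from the extension theory of \cite{ENO10}. The new point is that the obstruction can be switched on and off while the fusion rules stay fixed.

The paper is arranged in the following way.
In Section 2, we collect the known results that we use.
In Section 3, we construct the pieces.
In Section 4, we glue them and compare the fusion rules.
In Section 5, we compute the heights and prove Theorems \ref{thm:pair} and \ref{thm:all}.
In Section 6, we summarize the construction and list what it leaves open.

\section{Preliminaries}

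In this section, we fix notation and state the facts we need on pivotal structures, Galois twists and \'etale algebras. All categories are over $\bC$, and \cite{EGNO15} is our general reference. We write $\Irr(\cC)$ for the set of isomorphism classes of simple objects and $K(\cC)$ for the Grothendieck ring with its basis $\Irr(\cC)$. We often omit the symbol $\otimes$.

\subsection{Pivotal Structures and Height}

A pivotal structure on a fusion category $\cC$ is a monoidal natural isomorphism $j:\id_\cC\to(-)^{**}$. It defines a ring homomorphism $d_j:K(\cC)\to\bC$, the dimension, which is nonzero on simple objects.

By a \emph{grading character} of $\cC$, we mean a monoidal automorphism of $\id_\cC$. Equivalently, it is a function $\lambda:\Irr(\cC)\to\bC^\times$ such that $\lambda(Z)=\lambda(X)\lambda(Y)$ whenever $Z$ is a summand of $XY$. Thus the group of grading characters depends only on $K(\cC)$.
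Two pivotal structures differ by a grading character $\lambda$, and their dimensions on a simple object $X$ differ by the factor $\lambda(X)$. In particular, a pivotal structure is determined by its dimensions.

The \emph{slope} of $j$ is the grading character $X\mapsto d_j(X^*)/d_j(X)$. It is trivial exactly when $j$ is spherical.

\begin{definition}[{\cite[Section 1.1]{She26}}]
The pivotal height $h(\cC)$ is the least integer $m\ge0$ such that $\cC$ has a pivotal structure whose slope has order dividing $2^m$. If there is no such $m$, then $h(\cC)=\infty$.
\end{definition}

By \cite[Theorem A]{She26}, $h(\cC)=\infty$ if and only if $\cC$ has no pivotal structure. Pivotal structures restrict to fusion subcategories and can be multiplied on Deligne products, so
\begin{equation}\label{eq:max}
h(\cC\boxtimes\cD)=\max\{h(\cC),h(\cD)\}.
\end{equation}

A fusion category is pseudo-unitary if its global dimension equals its Frobenius--Perron dimension. It then has a unique spherical structure with $d=\FPdim$, which we call \emph{positive}. Fusion categories of integer Frobenius--Perron dimension are pseudo-unitary \cite[Propositions 8.23 and 8.24]{ENO05}. In particular, for a pointed category with group of simple objects $\Gamma$, the map $j\mapsto d_j$ is a bijection from pivotal structures to characters of $\Gamma$.

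\subsection{Galois Twists}

Let $\tau$ be a field automorphism of $\bC$. The Galois twist $\cC^\tau$ is obtained by applying $\tau$ to the structure constants of $\cC$. We have $K(\cC^\tau)=K(\cC)$ and $\cZ(\cC^\tau)=\cZ(\cC)^\tau$. Pivotal and spherical structures on $\cC$ correspond bijectively to those on $\cC^\tau$, and the dimensions and twists are replaced by their images under $\tau$. We write $\overline{\cC}$ when $\tau$ is complex conjugation.

\subsection{\'Etale Algebras}

An algebra $A$ in a braided fusion category $\cB$ is \emph{connected \'etale} if it is commutative and separable and $\dim\Hom(\one,A)=1$. We denote by $\cB_A$ the fusion category of right $A$-modules and by $\cB_A^0$ the braided category of local modules.

\begin{proposition}[{\cite[Section 3]{DMNO13}, \cite{KO02}}]\label{prop:etale}
Let $A$ be a connected \'etale algebra in a non-degenerate braided fusion category $\cB$.
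\begin{enumerate}
\item There is a braided equivalence $\cB\boxtimes(\cB_A^0)^{\mathrm{rev}}\simeq\cZ(\cB_A)$. The forgetful functor to $\cB_A$ is the free module functor on the first factor and the inclusion on the second.
\item $\FPdim(\cB_A)=\FPdim(\cB)/\FPdim(A)$ and $\FPdim(\cB_A^0)=\FPdim(\cB)/\FPdim(A)^2$.
\item A connected \'etale algebra in $\cB_A^0$ is also a connected \'etale algebra in $\cB$.
\item If $\cB$ has a positive spherical structure and the twist of $A$ is the identity, then $\cB_A^0$ has a positive spherical structure whose twist is that of $\cB$.
\end{enumerate}
\end{proposition}

The algebra $A$ is \emph{Lagrangian} if $\FPdim(A)^2=\FPdim(\cB)$. In that case $\cB_A^0$ is trivial and $\cZ(\cB_A)\simeq\cB$.

\begin{definition}
By a central subcategory of a fusion category $\cD$, we mean a fusion subcategory $\cE\subset\cZ(\cD)$ on which the forgetful functor is fully faithful. We give $\cE$ the braiding of $\cZ(\cD)$ and also regard it as a fusion subcategory of $\cD$.
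\end{definition}

\begin{proposition}[{\cite{Sch01}, \cite{BN11}, \cite[Section 3]{DMNO13}}]\label{prop:central}
Let $\cE$ be a central subcategory of $\cD$, and let $L$ be a connected \'etale algebra in $\cE$.
\begin{enumerate}
\item The category $\cD_L$ of right $L$-modules in $\cD$ is a fusion category containing $\cE_L$ as a fusion subcategory. The free module functor $\Phi:\cD\to\cD_L$, $X\mapsto XL$, is a tensor functor. Every simple object of $\cD_L$ is a summand of some $\Phi(X)$, and
\begin{equation}\label{eq:hom}
\Hom_{\cD_L}(\Phi(X),\Phi(Y))\cong\Hom_\cD(X,YL).
\end{equation}
\item There is a braided equivalence $\cZ(\cD)_L^0\simeq\cZ(\cD_L)$ which commutes with the forgetful functors to $\cD_L$.
\end{enumerate}
\end{proposition}

\section{Ising Pieces and Pointed Pieces}

In this section, we construct the two kinds of categories to be glued.

\subsection{An Ising Object of Fixed Dimension}

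An Ising category has simple objects $\one,\psi,\sigma$ with $\psi\psi=\one$, $\psi\sigma=\sigma\psi=\sigma$ and $\sigma\sigma=\one\oplus\psi$. By \cite[Appendix B]{DGNO10}, every braided Ising category is non-degenerate, the double braiding of $\psi$ and $\sigma$ is $-1$, and for either of the two spherical structures the twist of $\psi$ is $-1$ and the twist of $\sigma$ is a primitive $16$th root of unity.

\begin{proposition}\label{prop:A}
There is a pseudo-unitary fusion category $\cA$ with a central Ising subcategory $\cI$ such that every grading character $\lambda$ of $\cA$ satisfies $\lambda^2=1$ and $\lambda(\sigma)=1$. In particular, $d_j(\sigma)=\sqrt2$ for every pivotal structure $j$ on $\cA$.
\end{proposition}

\begin{proof}
Let $\cB=\cC(\mathfrak{sp}_6,4)$ be the pseudo-unitary modular category of integrable modules of level $4$ over the affine Lie algebra of $\mathfrak{sp}_6$ \cite{BK01}. Its simple objects $V_\mu$ are indexed by the partitions $\mu$ with at most three rows and at most four columns. The object $V=V_{(1)}$ is self-dual, and tensoring with $V$ adds or removes one box in all admissible ways. Hence $V_\mu$ is a summand of $V^{\otimes|\mu|}$.

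The adjoint representation gives a conformal embedding of $\mathfrak{sp}_6$ at level $4$, its dual Coxeter number, in $\mathfrak{so}_{21}$ at level $1$. By \cite{KO02,HKL15,CKM24} (see also \cite[Section 6]{DMNO13}), there is a connected \'etale algebra $A\in\cB$ with $\cB_A^0\simeq\cC(\mathfrak{so}_{21},1)$, such that forgetting the $A$-action is restriction of modules. The category $\cC(\mathfrak{so}_{21},1)$ is an Ising category, with $\sigma$ the spinor module.

We put $\cA=\cB_A$ and $\cI=(\cB_A^0)^{\mathrm{rev}}$. By Proposition \ref{prop:etale}(1), $\cI$ is a central subcategory of $\cA$ and
\[
\dim(\cA)^2=\dim\cZ(\cA)=4\dim(\cB)=4\FPdim(\cB)=\FPdim(\cA)^2.
\]
Thus $\cA$ is pseudo-unitary.

The lowest energy space of $\sigma$ is the spin representation of $\mathfrak{so}_{21}$. Its weights under $\mathfrak{sp}_6$ are the sums $\frac12\sum_{\alpha>0}\pm\alpha$ over the positive roots, and the highest of these is $\rho=(3,2,1)$. So the restriction of $\sigma$ contains $V_{(3,2,1)}$. Let $F:\cB\to\cA$ be the free module functor. By adjunction, $\sigma$ is a summand of $F(V)^{\otimes6}$.

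Let $\lambda$ be a grading character of $\cA$. Since $\lambda$ is natural and monoidal, its component at $F(V)$ commutes with the half-braiding of $F(V)$. As $F(V)$ is simple in $\cZ(\cA)$, this component is a scalar $c$. The object $V$ is self-dual, so $c^2=1$. Every simple object of $\cA$ is a summand of a tensor power of $F(V)$. Therefore $\lambda^2=1$ and $\lambda(\sigma)=c^6=1$. The last assertion follows by comparing $j$ with the positive spherical structure.
\end{proof}

\begin{lemma}\label{lem:free}
The set $\Irr(\cA)$ is a disjoint union of triples $\{x,x\psi,x\sigma\}$, each consisting of three distinct simple objects.
\end{lemma}

\begin{proof}
For a simple object $x$, we have $\dim\End(x\sigma)=1+\dim\Hom(x,x\psi)$.
If $x\psi\not\cong x$, then $x\sigma$ is simple, and it differs from $x$ and $x\psi$ in Frobenius--Perron dimension. So $\{x,x\psi,x\sigma\}$ is such a triple.
If $x\psi\cong x$, then $x\sigma=u\oplus v$ with $u$ and $v$ simple. From $u\sigma\oplus v\sigma=x\oplus x$ we get $u\sigma\cong x$. Then $u\psi\not\cong u$, and $x$ lies in the triple of $u$.
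Finally, a triple is the set of simple summands of $y(\one\oplus\psi\oplus\sigma)$ for any of its members $y$. Hence two triples are equal or disjoint.
\end{proof}

\begin{notation}
We fix $\cA$ and $\cI$ as in Proposition \ref{prop:A}. We denote by $\theta$ the twist of $\sigma\in\cI$ for the positive spherical structure, so that $\theta^8=-1$. We fix an automorphism $\tau$ of $\bC$ which raises every $16$th root of unity to its fifth power.
\end{notation}

\begin{lemma}\label{lem:twisted}
Every pivotal structure on $\cA^\tau$ gives $\sigma$ the dimension $-\sqrt2$. For the positive spherical structure of the braided category $\cI^\tau$, the twist of $\sigma$ is $-\theta^5$.
\end{lemma}

\begin{proof}
We have $\tau(\sqrt2)=2\cos(5\pi/4)=-\sqrt2$, so the first claim follows from Proposition \ref{prop:A}. The positive structure of $\cI$ corresponds to a spherical structure of $\cI^\tau$ in which $\sigma$ has dimension $-\sqrt2$ and twist $\theta^5$. The positive structure of $\cI^\tau$ differs from this one by the sign $-1$ on $\sigma$, which also changes the sign of the twist.
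\end{proof}

\subsection{Pointed Pieces}

Let $\cP$ be the pointed braided category with group $\langle s\rangle\cong\bZ/4$ and quadratic form
\[
q(s^k)=\theta^{-2k^2}.
\]
Since $\theta^{-2}$ is a primitive $8$th root of unity, $\cP$ is well defined and non-degenerate. For the positive spherical structure its twist is $q$. We put $f=s^2$. Then $q(f)=-1$, and the double braiding of $s$ and $f$ is $-1$. The last two facts also hold in $\overline{\cP}$, where $q(s)=\theta^2$.

We use the following case of the classification of braided crossed extensions, in which the homomorphism to the Picard group is trivial.

\begin{proposition}[{\cite[Theorem 7.12 and Section 8]{ENO10}; see also \cite{CGPW16}}]\label{prop:ENO}
Let $G$ be a finite group, and let $\Gamma$ be a central extension of $G$ by $\langle s\rangle$ with class $w\in H^2(G,\bZ/4)$. There is an obstruction $o(w)\in H^4(G,\bC^\times)$, compatible with pullback along group homomorphisms, with the following property. If $o(w)=0$, then $\cP$ has a braided $G$-crossed extension $\cW$ which is pointed with group of simple objects $\Gamma$.
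\end{proposition}

The crossed braiding gives a half-braiding to each object of the trivial component. Thus $\cP$ is a central subcategory of $\cW$. We call $(\Gamma,s)$ \emph{admissible} if $o(w)=0$.

\begin{lemma}\label{lem:groups}
For each $r\in\{1,2,\ldots,\infty\}$, there is an admissible pair $(\Gamma_r,s)$ as follows.
\begin{enumerate}
\item If $r$ is finite, then $\Gamma_r$ is cyclic of order $2^{r+2}$, and $s=u^{2^r}$ for a generator $u$.
\item If $r=\infty$, then $s\in[\Gamma_\infty,\Gamma_\infty]$, and the abelianization of $\Gamma_\infty$ is $\bZ/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $H^4(\bZ/2^r,\bC^\times)=0$.

For part (2), let $N_0=(\bZ/4)^2$ and $N=(\bZ/16)^2$. Let a generator of $\bZ/3$ act on both groups by the matrix
\[
M=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}.
\]
We put $G_0=N_0\rtimes\bZ/3$ and $G=N\rtimes\bZ/3$, with the reduction map $\pi:G\to G_0$.

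The cocycle $(x,y)\mapsto x_1y_2$ on $N_0$ has commutator pairing $\det(x,y)$. Since $\det M=1$, the sum of its three translates under $\bZ/3$ is an invariant cocycle with commutator pairing $3\det(x,y)$. As $3$ is invertible in $\bZ/4$, its class is the restriction of a class $w_0\in H^2(G_0,\bZ/4)$. Let $\Gamma_\infty$ be the extension of $G$ with class $w=\pi^*w_0$. Lifts of the two basis vectors of $N$ have commutator $s^{\pm1}$, so $s\in[\Gamma_\infty,\Gamma_\infty]$. Since $\det(M-1)=3$, the map $M-1$ is onto $N$. So the abelianization of $G$, and hence that of $\Gamma_\infty$, is $\bZ/3$.

It remains to show that $o(w)=\pi^*o(w_0)$ vanishes. It suffices to check this on the Sylow subgroups $\bZ/3$ and $N$. We have $H^4(\bZ/3,\bC^\times)=0$. Since $H^4(-,\bC^\times)=\Hom(H_4(-,\bZ),\bC^\times)$, it is enough to prove that $H_4(N,\bZ)\to H_4(N_0,\bZ)$ is zero. For a finite cyclic group $C$, the K\"unneth formula gives a natural isomorphism
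\[
H_4(C\times C,\bZ)\cong\bigl(H_1(C,\bZ)\otimes H_3(C,\bZ)\bigr)\oplus\bigl(H_3(C,\bZ)\otimes H_1(C,\bZ)\bigr).
\]
The map $H_3(\bZ/16,\bZ)\to H_3(\bZ/4,\bZ)$ is Pontryagin dual to the inflation $H^4(\bZ/4,\bZ)\to H^4(\bZ/16,\bZ)$. Let $a$ and $b$ be the standard generators of $H^2(\bZ/4,\bZ)$ and $H^2(\bZ/16,\bZ)$. Inflation sends $a$ to $4b$, so it sends the generator $a^2$ to $16b^2=0$. Hence $o(w)=0$.
\end{proof}

\section{Gluing along a Lagrangian Algebra}

In this section, we glue the pieces in two ways and show that the results have the same fusion rules. We fix an admissible pair $(\Gamma,s)$ and a pointed category $\cW$ as in Proposition \ref{prop:ENO}. We define
\begin{align*}
\cD_+&=\cA\boxtimes\cA\boxtimes\cW, & \cE_+&=\cI\boxtimes\cI\boxtimes\cP,\\
\cD_-&=\cA\boxtimes\cA^\tau\boxtimes\overline{\cW}, & \cE_-&=\cI\boxtimes\cI^\tau\boxtimes\overline{\cP}.
\end{align*}
For $\epsilon=\pm$, the category $\cE_\epsilon$ is a non-degenerate central subcategory of $\cD_\epsilon$ of dimension $64$. We also regard $\epsilon$ as the number $\pm1$.

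\begin{notation}
We write $\psi,\sigma$ for the Ising objects of the first factor and $\psi',\sigma'$ for those of the second. Galois twists do not change Grothendieck rings, so we identify $K(\cD_+)$ with $K(\cD_-)$ factor by factor.
\end{notation}

\subsection{The Lagrangian Algebra}

\begin{proposition}\label{prop:L}
For each $\epsilon$, there is a Lagrangian algebra $L_\epsilon\in\cE_\epsilon$ with underlying object
\begin{equation}\label{eq:L}
\one\oplus\psi\psi'\oplus\psi f\oplus\psi'f\oplus\sigma\sigma's\oplus\sigma\sigma's^3.
\end{equation}
\end{proposition}

\begin{proof}
The statement involves only the braiding of $\cE_\epsilon$, so we may compute with its positive spherical structure. By Lemma \ref{lem:twisted}, the twist of $X=\sigma\sigma's$ is
\[
\theta\cdot\theta\cdot\theta^{-2}=1\quad\text{in }\cE_+,\qquad
\theta\cdot(-\theta^5)\cdot\theta^2=-\theta^8=1\quad\text{in }\cE_-.
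\]

The invertible objects $\one,\psi\psi',\psi f,\psi'f$ form a group on which the twist is trivial. Hence their sum is a connected \'etale algebra $L_0$. By Proposition \ref{prop:etale}, the category of local $L_0$-modules has dimension $4$ and inherits the twist.

Both $\psi$ and $X$ have trivial double braiding with $\psi\psi'$ and with $\psi f$. So the free modules $\psi L_0$ and $XL_0$ are local. The first is invertible with twist $-1$. The second has dimension $2$ as an object of the module category, and its endomorphism algebra has dimension $\dim\Hom(X,XL_0)=2$. It is therefore a sum of two non-isomorphic invertible modules $e$ and $m$, both with twist $1$. They differ from $L_0$ and $\psi L_0$ already as objects of $\cE_\epsilon$. Thus $L_0,\psi L_0,e,m$ are all the simple local modules, and they form a group.

If $e$ had order $4$, then every element $e^k$ of this group would have twist $1^{k^2}=1$. This fails for $\psi L_0$. So $e$ has order $2$ and trivial twist, and $L_\epsilon=L_0\oplus e$ is a connected \'etale algebra in the category of local $L_0$-modules. By Proposition \ref{prop:etale}(3), it is a connected \'etale algebra in $\cE_\epsilon$.

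As an object of $\cE_\epsilon$, the module $XL_0$ is a sum of copies of $\sigma\sigma's$ and $\sigma\sigma's^3$. These two objects have isomorphic free modules, so by adjunction each occurs exactly once in $e$. This gives \eqref{eq:L}. Finally, $\FPdim(L_\epsilon)=8$, so $L_\epsilon$ is Lagrangian.
\end{proof}

\begin{definition}
We put $\cC_\epsilon=\cC_\epsilon(\Gamma,s)=(\cD_\epsilon)_{L_\epsilon}$ and $\cT_\epsilon=(\cE_\epsilon)_{L_\epsilon}\subset\cC_\epsilon$. We denote the free module functor by $\Phi:\cD_\epsilon\to\cC_\epsilon$.
\end{definition}

\begin{lemma}\label{lem:T}
For each $\epsilon$, the following statements hold.
\begin{enumerate}
\item The functor $\Phi$ is fully faithful on each of the three factors of $\cD_\epsilon$.
\item The simple objects of $\cT_\epsilon$ are the six objects $\Phi(t)$ with $t\in\{\one,s,s^2,s^3,\sigma,\sigma s\}$.
\item We have $\Phi(\psi)\cong\Phi(\psi')\cong\Phi(f)$, $\Phi(\sigma')\cong\Phi(\sigma s)$, and
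\begin{equation}\label{eq:relation}
\Phi(\sigma)\otimes\Phi(\sigma')\cong\Phi(s)\oplus\Phi(s^{-1}).
\end{equation}
\item The category $\cT_\epsilon$ is $\bZ/2$-graded, with $\Phi(\sigma)$ even and $\Phi(s)$ odd.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute with \eqref{eq:hom} and \eqref{eq:L}. Every summand of $L_\epsilon$ other than $\one$ is nontrivial in at least two of the three factors. This proves (1).

The summands of $L_\epsilon$ that are trivial in the second factor are $\one$ and $\psi f$. So for $t,t'$ in the list in (2),
\[
\dim\Hom(\Phi(t),\Phi(t'))=\dim\Hom(t,t'\oplus t'\psi f)=\delta_{t,t'}.
\]
The squares of the Frobenius--Perron dimensions of these six objects add up to $8=\FPdim(\cT_\epsilon)$. This proves (2).

For (3), the object $fL_\epsilon$ contains $\psi$ and $\psi'$, and $\sigma sL_\epsilon$ contains $\sigma'$. All objects in the first isomorphisms of (3) are simple by (1) and (2), so these isomorphisms follow. Both $sL_\epsilon$ and $s^3L_\epsilon$ contain $\sigma\sigma'$, and $\Phi(\sigma\sigma')$ has Frobenius--Perron dimension $2$. This gives \eqref{eq:relation}.

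For (4), by (1) and (3) the objects $\Phi(\one),\Phi(f),\Phi(\sigma)$ span a fusion subcategory. The other three simple objects are their products with $\Phi(s)$. The class of $\Phi(s)$ is central in $K(\cT_\epsilon)$ and its square is $\Phi(f)$, so this decomposition is a grading.
\end{proof}

\subsection{Fusion Rules}

In general, the fusion rules of a category of modules depend on the multiplication of the algebra, because free modules may split in ways that are invisible in the Grothendieck ring. The next lemma excludes this for $\cC_\epsilon$.

\begin{lemma}\label{lem:allfree}
Every simple object of $\cC_\epsilon$ is isomorphic to $\Phi(X)$ for a simple object $X$ of $\cD_\epsilon$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:free} to the first two factors and choose representatives of the cosets of $\langle s\rangle$ in $\Gamma$. This gives simple objects $x_1,\ldots,x_l$ of $\cD_\epsilon$ such that $(i,E)\mapsto x_iE$ is a bijection
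\[
\{1,\ldots,l\}\times\Irr(\cE_\epsilon)\longrightarrow\Irr(\cD_\epsilon).
\]
For each $t$ in the list of Lemma \ref{lem:T}(2), we obtain
\[
\dim\End(\Phi(x_it))=\dim\Hom(x_it,x_itL_\epsilon)=\dim\Hom(t,tL_\epsilon)=1.
\]
Thus $\Phi(x_it)$ is simple. For any $E\in\Irr(\cE_\epsilon)$, the object $\Phi(E)$ is a direct sum of objects $\Phi(t)$. Hence $\Phi(x_iE)\cong\Phi(x_i)\otimes\Phi(E)$ is a direct sum of objects $\Phi(x_it)$. Since every simple object of $\cC_\epsilon$ is a summand of some $\Phi(x_iE)$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:rules}
There is an isomorphism of based rings $K(\cC_+)\cong K(\cC_-)$ which sends $[\Phi(X)]$ to $[\Phi(X)]$ for all $X\in\Irr(\cD_+)=\Irr(\cD_-)$.
\end{theorem}

\begin{proof}
We write $K=K(\cD_+)=K(\cD_-)$, and let $(\cdot,\cdot)$ be the bilinear form on $K$ for which the simple objects are orthonormal. By \eqref{eq:L}, the algebras $L_+$ and $L_-$ have the same class $\ell\in K$. We define
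\[
\langle x,y\rangle=(x,y\ell),\qquad x,y\in K.
\]
By Lemma \ref{lem:allfree}, $\Phi$ induces a surjective ring homomorphism $K\to K(\cC_\epsilon)$. By \eqref{eq:hom}, the form $\langle\cdot,\cdot\rangle$ is the pullback of the standard positive definite form on $K(\cC_\epsilon)$. So the kernel of this homomorphism is the radical of $\langle\cdot,\cdot\rangle$. By Lemma \ref{lem:allfree} again, the basis of $K(\cC_\epsilon)$ consists of the images of those simple $X$ with $\langle X,X\rangle=1$. Neither description depends on $\epsilon$.
\end{proof}

\subsection{Drinfeld Centers}

\begin{proposition}\label{prop:center}
There is an isomorphism of based rings $K(\cZ(\cC_+))\cong K(\cZ(\cC_-))$ which, together with the isomorphism of Theorem \ref{thm:rules}, identifies the maps induced by the two forgetful functors.
\end{proposition}

\begin{proof}
Let $\cK_1$ be the centralizer of $\cI$ in $\cZ(\cA)$, and let $\cK_2$ be the centralizer of $\cP$ in $\cZ(\cW)$. We put
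\[
\cK_+=\cK_1\boxtimes\cK_1\boxtimes\cK_2,\qquad
\cK_-=\cK_1\boxtimes\cK_1^\tau\boxtimes\overline{\cK_2}.
\]
Then $K(\cK_+)=K(\cK_-)$, and the forgetful functors $\cK_\epsilon\to\cD_\epsilon$ induce the same map of Grothendieck rings.

A braided fusion category is the Deligne product of any non-degenerate fusion subcategory and its centralizer \cite{Mug03,DGNO10}. So $\cZ(\cD_\epsilon)\simeq\cK_\epsilon\boxtimes\cE_\epsilon$. Since $L_\epsilon$ is Lagrangian in $\cE_\epsilon$, the functor $Y\mapsto YL_\epsilon$ is a braided equivalence from $\cK_\epsilon$ to $\cZ(\cD_\epsilon)_{L_\epsilon}^0$. By Proposition \ref{prop:central}(2), we get $\cZ(\cC_\epsilon)\simeq\cK_\epsilon$, and the forgetful functor becomes the composite $\cK_\epsilon\to\cD_\epsilon\xrightarrow{\Phi}\cC_\epsilon$. The claim now follows from Theorem \ref{thm:rules}.
\end{proof}

\section{Pivotal Heights of the Glued Categories}

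In this section, we express the height of $\cC_\epsilon(\Gamma,s)$ in terms of characters of $\Gamma$, and deduce the two main theorems.

\subsection{Pivotal Structures}

By Lemma \ref{lem:T}(1), a pivotal structure $j$ on $\cC_\epsilon$ restricts to each of the three pieces. We denote by $\chi_j$ the character $\gamma\mapsto d_j(\Phi(\gamma))$ of $\Gamma$.

\begin{proposition}\label{prop:necessary}
Every pivotal structure $j$ on $\cC_\epsilon$ satisfies $\chi_j(s)=\epsilon$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:A} and Lemma \ref{lem:twisted}, we have $d_j(\Phi(\sigma))=\sqrt2$ and $d_j(\Phi(\sigma'))=\epsilon\sqrt2$. Taking dimensions in \eqref{eq:relation} gives $\chi_j(s)+\chi_j(s)^{-1}=2\epsilon$. Hence $\chi_j(s)=\epsilon$.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Let $\chi$ be a character of $\Gamma$ with $\chi(s)=\epsilon$. Then $\cC_\epsilon$ has a pivotal structure whose slope has the same order as $\chi^2$. For $\epsilon=+$ and $\chi=1$, all its dimensions are positive.
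\end{proposition}

\begin{proof}
We define a pivotal structure $j$ on $\cD_\epsilon$ factor by factor. On each factor $\cA$ we take the positive spherical structure. On $\cA^\tau$ we take its Galois twist, which is spherical. On the pointed factor we take the structure with dimensions $\chi$. Then
\begin{equation}\label{eq:dims}
d_j(\sigma)=\sqrt2,\qquad d_j(\sigma')=\epsilon\sqrt2,\qquad d_j(s)=\epsilon,\qquad d_j(\psi)=d_j(\psi')=1.
\end{equation}
We show that $j$ descends to $\cC_\epsilon$. Throughout, we identify $\Phi(X^{**})$ with $\Phi(X)^{**}$ by the canonical monoidal isomorphism.

We first treat $\cT_\epsilon$. It has Frobenius--Perron dimension $8$, so it has a positive spherical structure. Let $j'$ be this structure multiplied by $\epsilon$ on the odd part of the grading in Lemma \ref{lem:T}(4). A pivotal structure on a fusion category lifts to its Drinfeld center. By Proposition \ref{prop:etale}(1), the functor $\Phi:\cE_\epsilon\to\cT_\epsilon$ is equivalent to the forgetful functor of $\cZ(\cT_\epsilon)$. So $\cE_\epsilon$ has a pivotal structure $j''$ with $\Phi(j''_E)=j'_{\Phi(E)}$ for all $E$. By Lemma \ref{lem:T}(3) and (4), the dimensions of $j''$ are those in \eqref{eq:dims}. Thus $j''$ is the restriction of $j$, and
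\begin{equation}\label{eq:agree}
\Phi(j_E)=j'_{\Phi(E)}\qquad\text{for all }E\in\cE_\epsilon.
\end{equation}

Now we call a morphism $v:\Phi(X)\to\Phi(Y)$ of $\cC_\epsilon$ \emph{compatible} if
\[
v^{**}\circ\Phi(j_X)=\Phi(j_Y)\circ v.
\]
Morphisms of the form $\Phi(g)$ are compatible by the naturality of $j$. Composites and tensor products of compatible morphisms are compatible, the latter because $j$ is monoidal. The multiplication of $L_\epsilon$ is a morphism $\mu:\Phi(L_\epsilon)\to\Phi(\one)$ of $\cT_\epsilon$. It is compatible by \eqref{eq:agree} and the naturality of $j'$. By \eqref{eq:hom}, every morphism $\Phi(X)\to\Phi(Y)$ has the form
\[
\Phi(X)\xrightarrow{\ \Phi(g)\ }\Phi(YL_\epsilon)\cong\Phi(Y)\otimes\Phi(L_\epsilon)\xrightarrow{\ \id\otimes\mu\ }\Phi(Y)
\]
for some $g:X\to YL_\epsilon$. So every morphism is compatible.

By Lemma \ref{lem:allfree}, every object of $\cC_\epsilon$ is isomorphic to some $\Phi(X)$. Hence the maps $\Phi(j_X)$ define a natural isomorphism $\id\to(-)^{**}$ on $\cC_\epsilon$. It is monoidal because $j$ is, and it gives $\Phi(X)$ the dimension $d_j(X)$.

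Every simple object of $\cC_\epsilon$ has the form $\Phi(x\boxtimes x'\boxtimes\gamma)$ with $x,x'$ simple and $\gamma\in\Gamma$. Since $j$ is spherical on the first two factors, the slope of this object is $\chi(\gamma)^{-2}$. Every $\Phi(\gamma)$ is simple, so the slope has the same order as $\chi^2$. The last assertion is clear from the choice of $j$.
\end{proof}

\begin{theorem}\label{thm:height}
For every admissible pair $(\Gamma,s)$, the category $\cC_+(\Gamma,s)$ is pseudo-unitary, and
\[
h(\cC_-(\Gamma,s))=\min\bigl\{m\ge0:\ \chi(s)=-1\text{ and }\chi^{2^{m+1}}=1\text{ for some character }\chi\text{ of }\Gamma\bigr\},
\]
where $\min\emptyset=\infty$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:sufficient}, $\cC_+$ has a spherical structure with positive dimensions, so it is pseudo-unitary. The same proposition shows that $h(\cC_-)$ is at most the stated minimum. Conversely, let $j$ be a pivotal structure on $\cC_-$ whose slope has order dividing $2^m$. Its slope on the pointed piece is $\chi_j^{-2}$, so $\chi_j^{2^{m+1}}=1$. By Proposition \ref{prop:necessary}, $\chi_j(s)=-1$.
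\end{proof}

\subsection{Proofs of the Main Theorems}

For $r\in\{1,2,\ldots,\infty\}$, we write $\cC_{\epsilon,r}=\cC_\epsilon(\Gamma_r,s)$, with $\Gamma_r$ as in Lemma \ref{lem:groups}. By Theorem \ref{thm:rules}, the categories $\cC_{+,r}$ and $\cC_{-,r}$ have the same fusion ring, which we denote by $R_r$.

\begin{proof}[Proof of Theorem \ref{thm:pair}]
By Theorem \ref{thm:height}, $\cC_{+,r}$ is pseudo-unitary.
Suppose $r$ is finite. A character $\chi$ of $\Gamma_r=\langle u\rangle$ has $\chi(s)=-1$ if and only if $\chi(u)^{2^r}=-1$, that is, if and only if $\chi$ has order $2^{r+1}$. Such characters exist, so $h(\cC_{-,r})=r$.
For $r=\infty$, every character of $\Gamma_\infty$ is trivial on $s$. By Proposition \ref{prop:necessary}, $\cC_{-,\infty}$ has no pivotal structure.
\end{proof}

\begin{lemma}\label{lem:grading}
Every grading character of $R_r$ has order dividing $2^r$ if $r$ is finite, and order dividing $6$ if $r=\infty$.
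\end{lemma}

\begin{proof}
Let $\lambda$ be a grading character of $\cC_{+,r}$. The three pieces generate this category, so it suffices to bound the order of $\lambda$ on each of them. By Proposition \ref{prop:A}, $\lambda^2=1$ on the first two pieces, and $\lambda$ is trivial on $\Phi(\sigma)$ and $\Phi(\sigma')$. By \eqref{eq:relation}, it is trivial on $\Phi(s)$. So on the pointed piece $\lambda$ is a character of $\Gamma_r/\langle s\rangle$. This group is cyclic of order $2^r$ if $r$ is finite, and has abelianization $\bZ/3$ if $r=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $J=\{1,\ldots,n,\infty\}$ and $R=\bigotimes_{r\in J}R_r$. For any signs $(\epsilon_r)_{r\in J}$, the Deligne product of the categories $\cC_{\epsilon_r,r}$ has fusion ring $R$. By \eqref{eq:max}, its height is $0$ if all signs are $+$, and is $r$ if $\epsilon_r$ is the only negative sign. So all the heights $0,1,\ldots,n,\infty$ occur.

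Conversely, let $\cC$ be any fusion category with fusion ring $R$ and finite height $m$. By the minimality of $m$, some pivotal structure on $\cC$ has slope of order exactly $2^m$. This slope is a grading character of $R$, so its order divides $3\cdot2^n$ by Lemma \ref{lem:grading}. Hence $m\le n$.
\end{proof}

\section{Summary and Further Questions}

In this section, we compare the two glued categories in Table \ref{tab:summary}, and then mention two questions that our construction does not settle.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & $\cC_{+,r}$ & $\cC_{-,r}$\\
\hline
Pieces & $\cA,\ \cA,\ \cW$ & $\cA,\ \cA^\tau,\ \overline{\cW}$\\
\hline
Fusion ring & $R_r$ & $R_r$\\
\hline
Forced dimension of $\sigma$ & $\sqrt2$ & $\sqrt2$\\
\hline
Forced dimension of $\sigma'$ & $\sqrt2$ & $-\sqrt2$\\
\hline
Forced dimension of $s$ & $1$ & $-1$\\
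\hline
Pivotal height & $0$ & $r$\\
\hline
\end{tabular}
\medskip
\caption{Two categorifications of one fusion ring}
\label{tab:summary}
\end{table}

Theorem \ref{thm:all} shows that every finite set of heights is contained in the set of heights of a single fusion ring. It does not decide which finite sets occur exactly. For a set with gaps, such as $\{0,2\}$, the bound from grading characters is not enough, and one would need finer control of all categorifications of the ring.

The pivotality conjecture for \emph{braided} fusion categories is not addressed by our examples. They rely on the relation \eqref{eq:relation}, which appears only after passing to all modules over $L_-$, and that step does not preserve the braiding. In particular, we do not know whether a non-degenerate braided fusion category can have nonzero height.

\end{document}
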